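\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\ph{\bm{\varphi}}
\newcommand\ps{\bm{\psi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ncc}[theorem]{Nodal Count Condition}

\title[Average Nodal Count by Counting Dimensions]{Average Nodal Count for Graphs by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a real symmetric matrix on a connected graph with $n$ vertices and first Betti number $\beta$, with simple eigenvalues and nowhere-vanishing eigenvectors. Alon and Urschel proved that its average nodal edge count lies between $\frac{n-1}{2}+\frac{\beta}{n}$ and $\frac{n-1}{2}+\beta-\frac{\beta}{n}$, and that both values are attained for every feasible $n$ and $\beta$. We give a short, self-contained proof of the whole theorem. The bounds follow from one quadratic identity and a count of dimensions, without the nodal-magnetic theorem. The extremal matrices are built one vertex at a time, without transversality. The proof of the bounds also applies to matrices with repeated eigenvalues, for any nowhere-vanishing orthonormal eigenbasis.
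\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $G$ is a connected simple graph on the vertex set $[n]=\{1,\ldots,n\}$, with edges $(ij)\in E(G)$ written with $i<j$. Its first Betti number $\beta(G)=|E(G)|-n+1$ counts the edges outside a spanning tree. A real symmetric $n\times n$ matrix $A$ is \emph{strictly supported on $G$} if its non-zero off-diagonal entries are exactly those indexed by edges. The diagonal is arbitrary. We write $\lambda_1\le\cdots\le\lambda_n$ for the eigenvalues of $A$ and $\ph_1,\ldots,\ph_n\in\R^n$ for a corresponding orthonormal eigenbasis. A vector is \emph{nowhere-vanishing} if it has no zero entry. The usual setting for nodal counts is the following.

\begin{ncc}\label{ncc}
The matrix $A$ is strictly supported on $G$, the eigenvalues $\lambda_1,\ldots,\lambda_n$ are distinct, and every $\ph_k$ is nowhere-vanishing.
\end{ncc}

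We abbreviate this condition to (NCC). The \emph{nodal count} of $\ph_k$ and the \emph{total nodal count} of $A$ are
\[
\nu(A,\ph_k)=\big|\{(ij)\in E(G): A_{ij}\ph_k(i)\ph_k(j)>0\}\big|,
\qquad
T(A)=\sum_{k=1}^n\nu(A,\ph_k).
\]
When $A$ is negative on every edge, $\nu(A,\ph_k)$ counts the edges whose endpoints receive opposite signs from $\ph_k$.

The difference $\nu(A,\ph_k)-(k-1)$ is called the \emph{nodal surplus}. Under (NCC), it vanishes on trees by a theorem of Fiedler \cite{Fiedler}, and it lies between $0$ and $\beta(G)$ in general by a theorem of Berkolaiko \cite{Berk08}. The nodal-magnetic theorem of Berkolaiko \cite{Berk13} and Colin de Verdi\`ere \cite{CdV} identifies it with the Morse index of $\lambda_k$ under magnetic perturbations of $A$. From this, Band \cite{Band} deduced that the surpluses cannot all vanish unless $G$ is a tree. Alon and Urschel then found the sharp bounds on their average.

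\begin{theorem}[Alon and Urschel {\cite[Theorem 1.3]{AU}}]\label{thm:main}
Let $G$ be a connected simple graph on $n$ vertices, and let $A$ satisfy Nodal Count Condition \ref{ncc}. Then
\[
\frac{\beta(G)}{n}\le\frac1n\sum_{k=1}^n\big[\nu(A,\ph_k)-(k-1)\big]\le\beta(G)-\frac{\beta(G)}{n},
\]
or, in terms of the total nodal count,
\begin{equation}\label{eq:bounds}
\binom n2+\beta(G)\le T(A)\le\binom n2+(n-1)\beta(G).
\end{equation}
For every $n\in\N$ and every integer $0\le\beta\le\binom{n-1}{2}$, there are a connected graph $G_{n,\beta}$ with $n$ vertices and first Betti number $\beta$, and a matrix $A$ on it satisfying Nodal Count Condition \ref{ncc}, such that $A$ attains the lower bound and $-A$ attains the upper bound.
\end{theorem}

\begin{remark}[reduction to the lower bound]\label{rem:sym}
Each edge is counted by exactly one of $\nu(A,\ph_k)$ and $\nu(-A,\ph_k)$. Hence
\[
T(A)+T(-A)=n|E(G)|=2\binom n2+n\beta(G),
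\]
so the upper bound in \eqref{eq:bounds} for a matrix is the lower bound for its negative, and likewise for equality. As in \cite{AU}, it is enough to treat the lower bound.
\end{remark}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}, with the same extremal graphs as in \cite{AU}. We prove the bounds in Subsection \ref{sub:bound} and construct the extremizers in Subsection \ref{sub:construct}. Apart from basic linear algebra, the only outside result used is the Perron--Frobenius theorem, and only for the construction.

The proof of the bounds never uses that the eigenvalues are distinct, so it gives slightly more.

\begin{theorem}\label{thm:mult}
Let $A$ be strictly supported on a connected simple graph $G$, with eigenvalues of any multiplicities. Then the total nodal count of every nowhere-vanishing orthonormal eigenbasis of $A$ satisfies \eqref{eq:bounds}.
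\end{theorem}

In \cite[Section 5.2]{AU}, this conclusion is obtained under an additional hypothesis: either the multiplicities are large compared with $\beta(G)$, or $A$ satisfies a transversality condition. The separate results of \cite{AU} on zero-diagonal matrices are not revisited here.

\subsection*{Discussion: Relation to earlier proofs}
The proof in \cite{AU} is the only earlier proof of Theorem \ref{thm:main} that we know of. Its two parts compare with ours as follows.

\begin{enumerate}
\item \textbf{the bounds:} Alon and Urschel combine the nodal-magnetic theorem with the fact that the magnetic Hessians of the eigenvalues sum to zero, since the trace is constant. The direct proofs of the nodal-magnetic theorem, by Colin de Verdi\`ere \cite{CdV} and recently by Berkolaiko, Bronski, and Goresky \cite{BBG}, compute the inertia of an indefinite form on the edges and identify the Hessian of an eigenvalue in terms of it. (Lin \cite{Lin} gives a short inertia proof of the bounds for a single eigenvector, but summing those bounds does not give \eqref{eq:bounds}.)

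We keep the edge form of \cite{CdV}, and the idea from \cite{Band,AU} of summing over the spectrum. The new step is to couple the eigenvectors through a symmetric matrix. This gives an explicit space of dimension $\binom n2+\beta(G)$ on which the sum of the edge forms vanishes. No eigenvalue is differentiated and no Morse index is computed.

\item \textbf{the extremizers:} In \cite[Section 3.2]{AU}, the dense extremizers come from an explicit matrix with repeated eigenvalues, which are separated by a transversality argument. A path is then attached using perturbation series, inverses of $M$-matrices, and Fiedler's theorem.

We take from that construction the graphs, the sign pattern on the dense part, and the idea of coupling weakly after a spectral shift. The new step is a choice of coupling vector that reproduces the sign pattern whenever a vertex is added. One lemma then builds both the dense part and the path, and the spectrum is simple at every stage.
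\end{enumerate}

\section{Preliminary Results: the ground state identity and adding a vertex}

\subsection{The ground state identity}
The following identity is standard. See \cite[Section 4]{CdV}, whose approach is inspired by \cite{Fiedler}. Products and quotients of vectors are taken entrywise.

\begin{lemma}\label{lm:ground}
Let $A$ be strictly supported on $G$, let $A\ph=\lambda\ph$, and let $\ps=f\ph$ for some $f\in\R^n$. Then
\[
\sum_{(ij)\in E(G)}A_{ij}\ph(i)\ph(j)\big(f(j)-f(i)\big)^2=\langle(\lambda I-A)\ps,\ps\rangle .
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\frac12\sum_{i,j=1}^nA_{ij}\ph(i)\ph(j)\big(f(j)-f(i)\big)^2
=\sum_{i=1}^n f(i)^2\ph(i)\,(A\ph)(i)-\langle A\ps,\ps\rangle,
\]
and the last sum is $\lambda\|\ps\|^2$.
\end{proof}

\subsection{Adding a vertex}
Suppose that $A$ is strictly supported on a connected graph and is negative on every edge. The Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ}, applied to $cI-A$ for large $c$, says that the smallest eigenvalue of $A$ is simple and has an entrywise positive eigenvector. We call such a matrix \emph{admissible} if it also satisfies (NCC).

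\begin{lemma}\label{lm:add}
Let $A$ be admissible on $G$, with eigenvectors $\ph_1,\ldots,\ph_n$. Let $\bm b\in\R^n$ be entrywise non-negative, with $\langle\bm b,\ph_k\rangle\ne0$ for all $k$. Form $G'$ by joining a new vertex $n+1$ to the support of $\bm b$. Then there is an admissible matrix on $G'$ whose first eigenvector is positive and whose $(k+1)$-st eigenvector has the same signs as
\[
\begin{bmatrix}\ph_k\\-\langle\bm b,\ph_k\rangle\end{bmatrix},\qquad k\in[n].
\]
\end{lemma}

\begin{proof}
Fix $t<\lambda_1$ and set
\[
A_\epsilon=\begin{bmatrix}A&-\epsilon\bm b\\-\epsilon\bm b^T&t\end{bmatrix}.
\]
For $\epsilon>0$, this matrix is strictly supported on the connected graph $G'$ and is negative on its edges, so its first eigenvector is positive.

The eigenvalues $t<\lambda_1<\cdots<\lambda_n$ of $A_0$ are simple, so the eigenpairs of $A_\epsilon$ are simple and continuous in $\epsilon$ near $0$. As $\epsilon\to0$, the $(k+1)$-st eigenvalue $\mu$ tends to $\lambda_k$, and its suitably normalized eigenvector $(\bm v,x)$ tends to $(\ph_k,0)$. The last row of the eigenvalue equation reads
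\[
(\mu-t)\,x=-\epsilon\langle\bm b,\bm v\rangle .
\]
Thus, for all small $\epsilon>0$, the vector $\bm v$ has the signs of $\ph_k$, and $x$ has the sign of $-\langle\bm b,\ph_k\rangle$. In particular, $A_\epsilon$ is admissible.
\end{proof}

\section{Sharp Bounds for the Total Nodal Count}

This section proves Theorem \ref{thm:main} in two independent parts. The first part also proves Theorem \ref{thm:mult}.

\subsection{Proof of Theorem \ref{thm:main}: The dimension count}\label{sub:bound}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1, and of Theorem \ref{thm:mult}]
Let $\ph_1,\ldots,\ph_n$ be any nowhere-vanishing orthonormal eigenbasis of $A$. For $k\in[n]$ and $(ij)\in E(G)$, put
\[
w_k(ij)=A_{ij}\ph_k(i)\ph_k(j).
\]
These weights are non-zero, and exactly $T(A)$ of them are positive.

Fix a spanning tree of $G$. Let $W$ be the vector space of pairs $(X,\theta)$, where $X$ is a real symmetric $n\times n$ matrix with zero diagonal and $\theta\in\R^{E(G)}$ vanishes on the tree. Then $\dim W=\binom n2+\beta(G)$. Define, linearly in $(X,\theta)$,
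\[
\ps_k=\sum_{l=1}^nX_{kl}\ph_l,\qquad f_k=\frac{\ps_k}{\ph_k},\qquad u_k(ij)=\theta_{ij}+f_k(j)-f_k(i).
\]
We claim that
\begin{equation}\label{eq:key}
\sum_{k=1}^n\ \sum_{(ij)\in E(G)}w_k(ij)\,u_k(ij)^2=0 .
\end{equation}
Expand the square. For each edge, the coefficient of $\theta_{ij}^2$ is
\[
A_{ij}\sum_{k}\ph_k(i)\ph_k(j)=0,
\]
because the rows of an orthogonal matrix are orthogonal. The coefficient of $2\theta_{ij}$ is
\[
\sum_k w_k(ij)\big(f_k(j)-f_k(i)\big)
=A_{ij}\sum_{k,l}X_{kl}\big[\ph_k(i)\ph_l(j)-\ph_l(i)\ph_k(j)\big]=0,
\]
because $X$ is symmetric and the bracket is antisymmetric in $k,l$. By Lemma \ref{lm:ground}, the terms without $\theta$ add up to
\[
\sum_k\langle(\lambda_kI-A)\ps_k,\ps_k\rangle=\sum_{k,l}(\lambda_k-\lambda_l)X_{kl}^2=0,
\]
again by symmetry. This proves \eqref{eq:key}.

Now impose on $W$ the $T(A)$ linear equations
\[
u_k(ij)=0\qquad\text{whenever } w_k(ij)>0,
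\]
and let $(X,\theta)$ be a solution. All the other weights are negative, so \eqref{eq:key} forces $u_k(ij)=0$ for every $k$ and every edge. Since $\theta$ vanishes on the spanning tree, each $f_k$ is constant, and therefore $\theta=0$ on all edges. Moreover, $\ps_k=f_k\ph_k$ is a multiple of $\ph_k$, and it is orthogonal to $\ph_k$ because $X_{kk}=0$. Hence every $\ps_k$ is zero, and $X=0$.

The system has only the trivial solution, so $T(A)\ge\dim W=\binom n2+\beta(G)$. The upper bound follows from Remark \ref{rem:sym}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: The inductive construction}\label{sub:construct}

For $n=1$, take a single vertex and $A=(0)$. For larger $n$ we use the following graphs.

\begin{definition}\label{def:graph}
Given $n\ge2$ and $0\le\beta\le\binom{n-1}{2}$, choose integers $2\le m\le n$ and $1\le d\le m-1$ with
\[
\beta=\binom{m-2}{2}+d-1 .
\]
The graph $G_{n,\beta}$ consists of a clique on $\{2,\ldots,m\}$, the edges from vertex $1$ to $2,\ldots,d+1$, and, if $m<n$, the path $2,m+1,m+2,\ldots,n$.
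\end{definition}

Such $m$ and $d$ exist because, for fixed $m$, the right-hand side takes every integer value from $\binom{m-2}{2}$ to $\binom{m-1}{2}$. The graph is connected and has $\binom{m-1}{2}+d+n-m=\beta+n-1$ edges. For $\beta>0$, taking $d\ge2$ gives the graph of \cite[Section 3.2]{AU}, up to relabeling.

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Let $G_j$ be the subgraph of $G_{n,\beta}$ induced on $[j]$, which is connected. We construct, by induction on $j$, an admissible matrix $A_j$ on $G_j$ with
\[
T(A_j)=\binom j2+\beta(G_j).
\]
We normalize all eigenvectors to be positive at vertex $1$. For $j\le m$, we also maintain the following property:
\begin{equation}\label{eq:P}
\text{every eigenvector except the first has exactly one negative entry.}
\end{equation}

Start with $A_1=(0)$. Suppose that $A_j$ has been constructed for some $j<n$, with eigenvectors $\ph_1,\ldots,\ph_j$, and let $N\subset[j]$ be the set of neighbors of $j+1$ in $G_{j+1}$. We obtain $A_{j+1}$ from Lemma \ref{lm:add}, using a vector $\bm b$ with support $N$. The new first eigenvector has no sign changes, and the others keep their signs on $[j]$. So $T$ increases by the number of sign changes on the new edges. As $\beta(G_{j+1})=\beta(G_j)+|N|-1$, we need this number to be
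\[
j+|N|-1 .
\]
There are two cases. In both, $\bm e_i$ denotes the $i$-th standard basis vector.

First, let $j<m$. Then $N$ is non-empty and equals $[j]$ or $[j]\setminus\{1\}$. Take
\[
\bm b=\ph_1-c\,\bm e_1,\qquad
c=\begin{cases}\ph_1(1)/2&\text{if }1\in N,\\ \ph_1(1)&\text{if }1\notin N.\end{cases}
\]
Since $\ph_1$ is positive, $\bm b$ is non-negative with support $N$, and $\langle\bm b,\ph_1\rangle>0$. By orthogonality,
\[
\langle\bm b,\ph_k\rangle=-c\,\ph_k(1)<0\qquad\text{for }k\ge2 .
\]
Hence $\ph_1$ acquires a negative entry at the new vertex, while $\ph_2,\ldots,\ph_j$ acquire positive entries, and \eqref{eq:P} persists. The extension of $\ph_1$ changes sign on all $|N|$ new edges. For each of the $j-1$ indices $k\ge2$, the unique negative entry of $\ph_k$ lies in $[j]\setminus\{1\}\subset N$, so its extension changes sign on exactly one new edge. The increase is $|N|+j-1$.

Next, let $j\ge m$. Then $N=\{i\}$ is a single vertex, and we take $\bm b=\bm e_i$. Each $\ph_k$ acquires an entry of sign opposite to $\ph_k(i)$, so all $j$ extensions change sign on the new edge. The increase is $j=j+|N|-1$.

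This completes the induction. The matrix $A_n$ satisfies (NCC) on $G_{n,\beta}$ and attains the lower bound in \eqref{eq:bounds}. By Remark \ref{rem:sym}, $-A_n$ attains the upper bound.
\end{proof}

\end{document}
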